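\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{teo}{Theorem}[section]
\newtheorem{defi}[teo]{Definition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{pro}[teo]{Proposition}
\newtheorem{remk}[teo]{Remark}
\newenvironment{rem}{\begin{remk}\rm}{\end{remk}}
\newenvironment{beweis}{\noindent{\em Proof:}}{\hfill$\rule{2mm}{2mm}$\vspace{3mm}\par}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Hh}{\mathcal H}
\newcommand{\K}{\mathcal K}
\newcommand{\W}{\mathcal W}
\newcommand{\Zz}{\mathcal Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Ad}{\mathrm{Ad}\,}
\newcommand{\id}{\mathrm{id}}
\newcommand{\lk}{\mathrm{lk}}
\newcommand{\curl}{\mathrm{curl}\,}
\newcommand{\bt}{\,\bar\otimes\,}
\newcommand{\ol}{\overline}

\title{\bf Loop charges of local quantum theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

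\begin{document}
\maketitle

\begin{abstract}
We ask what remains of a gauge symmetry of the second kind when only the net
of observables is known. We consider split nets in three space dimensions
which have no pointlike charges, and whose failure of Haag duality is
topological and transportable. We prove that this failure is always governed by
a locally compact abelian group $Z$, which a skew bicharacter $\chi$ identifies
with its own dual. The dual algebra of every unknotted solid torus is the
crossed product of its local algebra by $Z$, and the unitaries of two such tori
commute up to $\chi$ raised to the linking number. Thus Wilson and 't~Hooft
loops and their commutation relations are obtained without assuming a gauge
field or a symmetry. The index may be infinite. Free electromagnetism is treated
as an example, and has $Z=\R^2$.

We then show that a finite index is a square or twice a square, and that the
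transportable enlargements which restore duality for solid tori are classified by
Dirac's quantization condition.
\end{abstract}

\section{Introduction}

A gauge theory has observables which are attached to closed curves. In the
physics literature they are defined through the gauge potential, as the Wilson
loops $W(C)$ and the 't~Hooft loops $T(C)$. For the gauge group $SU(N)$ they
satisfy at equal times~\cite{tH}
\[
 W(C)\,T(C')=e^{2\pi i\,\lk(C,C')/N}\;T(C')\,W(C),
\]
where $\lk$ is the linking number. Each of these operators commutes with the
local observables away from its curve. By the relation above, it nevertheless
cannot be generated by the local observables near its curve. Under the name of
one--form symmetry~\cite{GKSW}, such relations have become a basic tool for
distinguishing gauge theories and their phases. The subject of this paper is
whether they can be derived from locality, with no gauge field given.

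For gauge transformations of the first kind the corresponding question has a
complete answer in algebraic quantum field theory. By the work of Doplicher,
Haag and Roberts~\cite{DHR,DR}, the observables determine a compact gauge
group. For gauge transformations of the second kind, Grundling and
Lled\'o~\cite{GL} showed how a field net with local constraints is reduced to a
Haag--Kastler net, and they proposed this as a complement to the
Doplicher--Haag--Roberts (DHR) analysis. Their procedure removes the gauge group.
The converse problem, to recover a group from the reduced net, belongs to
Roberts' programme of local cohomology~\cite{Ro}.

We solve this problem for the part of the gauge structure which is seen by Haag
duality. Let $\A(R)$ be the algebra generated by the local observables in an
unknotted solid torus $R$, and let $\B(R)\supset\A(R)$ be the commutant of the
local observables outside $R$. Under the assumptions of
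Definitions~\ref{net} and~\ref{loopnet} we prove that there is one locally
compact abelian group $Z$, with a nondegenerate skew bicharacter $\chi$, such that
\[
 \B(R)=\A(R)\rtimes Z,\qquad
 W^R_g\,W^S_h=\chi(g,h)^{\lk(R,S)}\;W^S_h\,W^R_g
\]
for all oriented unknotted solid tori $R,S$ with disjoint closures
(Theorem~\ref{main}). Here the $W^R_g$ are the unitaries of the crossed product.
At the outset $\A(R)\subset\B(R)$ is merely an irreducible inclusion of
factors. It need not have a conditional expectation, and it is not known to have
any normalizing unitary outside $\A(R)$.

The closest earlier work is that of Casini, Huerta, Mag\'an and
Pontello~\cite{CHMP}. They identified generalized symmetries with the failure of
duality, and they argued, at the level of fusion rules and assuming a
decomposition of $\B(R)$ into classes, that these classes form an abelian
group. Theorem~\ref{main} turns their picture into a theorem on von Neumann
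algebras, and includes the noncompact case. Johnson-Freyd and Yu~\cite{JY}
have a related result for topological orders, in the setting of fusion
2--categories. Rigorous results in the continuum concern particular models:
the failure of duality for the free electromagnetic field goes back
to~\cite{LRT}, and commutators of linked fluxes are studied in~\cite{BCRV}.
For recent work on noninvertible symmetries in low dimensions and on
lattices, see~\cite{SSS,HS}.

Several of our tools are borrowed. The localization of the canonicalendomorphism is modelled on Longo and Rehren~\cite{LR}, the slicing of charge
transporters on M\"uger~\cite{Mu}, and the use of type I factors for
disintegration on~\cite{KLM}. That parallel loops force commutativity is the
guiding idea in~\cite{GKSW,CHMP}. The new step is to extract from these a
coaction on $\B(R)$, and from the coaction a group with a Haar measure.

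The paper is arranged as follows. Section~2 contains the general facts on dual
nets and crossed products which we need. In Section~3 we define a ``net with loop
charges'' and prove the main theorem. Section~4 prepares for the example of free
electromagnetism in Section~5. In Section~6 we consider the finite index case,
the enlargements of the net, and handlebodies. An appendix shows that our
regularity assumption is automatic in the presence of a conditional expectation.

\section{Kinematics for Loop Observables.}

We work on the time--zero surface, and it is convenient to add a point:
$\Sigma:=\R^3\cup\{\infty\}\cong S^3$. A {\bf region} is an open set
$X\subset\Sigma$ which is the interior of a compact smooth 3--manifold with
$\infty\notin\partial X$. We write $X':=\Sigma\setminus\ol X$, and $X_1\Subset X$
if $\ol{X_1}\subset X$. A {\bf ball} is a region whose closure is diffeomorphic
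to a closed 3--ball.

\begin{defi}
A {\bf ring} is a region $R$ such that $\ol R$ and $\ol{R'}$ are solid tori. A
{\bf subring} of $R$ is a ring $R_0\Subset R$ for which $\ol R\setminus R_0$ is
diffeomorphic to $S^1\times S^1\times[0,1]$. A {\bf core} of $R$ is a smooth
circle in $R\cap\R^3$ whose thin tubular neighbourhoods are subrings. An
{\bf orientation} of $R$ is a generator of $H_1(R)$.
\end{defi}

Thus rings are unknotted. If $R_0$ is a subring of $R$, then $R'$ is a subring
of $R_0'$. Equally oriented cores of $R$ are isotopic in $R\cap\R^3$.

\begin{defi}\label{net}
A {\bf spatial net} assigns to each open $O\subset\Sigma$ a von Neumann algebra
$\A(O)=\A(O\cap\R^3)$ on a separable Hilbert space $\Hh$, subject to the
following conditions. We put $\B(X):=\A(X')'$ for a region $X$, and call $\B$ the
{\bf dual net}.
\begin{itemize}
\item[{\rm(1)}] (Causality) Algebras of disjoint sets commute. Moreover
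$\A(\emptyset)=\C1$, $\A(\Sigma)=B(\Hh)$, and $\A(O)$ is properly infinite for
$O\neq\emptyset$.
\item[{\rm(2)}] (Additivity) $\A(\bigcup_iO_i)=\bigvee_i\A(O_i)$, and
$\A(O\setminus\partial X)=\A(O)$ for each region $X$.
\item[{\rm(3)}] (Split property) If the regions $X,Y$ have disjoint closures,
there is a type {\rm I} factor $F$ with $\B(X)\subset F\subset\A(Y)'$.
\end{itemize}
\end{defi}

For a Haag--Kastler net, $\A(O)$ stands for the algebra generated by the double
cones with base in $O$. Both $\A$ and $\B$ are isotone, $\A(X)\subset\B(X)$, and
$\B(X')=\A(X)'$.

\begin{lem}\label{rel}
Let $X_1\Subset X$ be regions and $Y:=X\setminus\ol{X_1}$. Then:
\begin{itemize}
\item[{\rm(i)}] $\A(X)'\cap\B(X)=\C1$. In particular $\A(X)$ and $\B(X)$ are factors.
\item[{\rm(ii)}] $\A(X)=\A(X_1)\vee\A(Y)$ and $\B(X_1)=\B(X)\cap\A(Y)'$.
\end{itemize}
\end{lem}
\begin{beweis}
By (2) we have $\A(X)\vee\A(X')=B(\Hh)$, $\A(X)=\A(X_1)\vee\A(Y)$ and
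$\A(X_1')=\A(X')\vee\A(Y)$. Take commutants in the first and the last equation.
\end{beweis}

Two groups are associated with a region $X$. Let $\W(X)$ be the group of
unitaries $w\in\B(X)$ with $w\A(X)w^*=\A(X)$, let $\A(X)_u$ be the unitary group of
$\A(X)$, and define
\[
 Z(X):=\W(X)/\A(X)_u,\qquad
 G(X):=\{\beta\in{\rm Aut}\,\B(X)\mid\beta(a)=a\quad\forall\,a\in\A(X)\}.
\]
We give $G(X)$ the topology of pointwise norm convergence on the predual. It is
then a Polish group.

\begin{lem}\label{norm}
Let $X$ and $X'$ be nonempty regions.
\begin{itemize}
\item[{\rm(i)}] The map $v\mapsto\Ad v$ induces an isomorphism of $Z(X')$ onto $G(X)$.
\item[{\rm(ii)}] $\beta(w)\in\C w$ for all $w\in\W(X)$ and $\beta\in G(X)$.
\item[{\rm(iii)}] If $X_1\Subset X$, then $\W(X_1)\subset\W(X)$, and restriction
is a continuous homomorphism $G(X)\to G(X_1)$.
\end{itemize}
\end{lem}
\begin{beweis}
(i) A unitary lies in $\W(X')$ iff it commutes with $\A(X)$ and normalizes
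$\A(X')'=\B(X)$. It acts trivially on $\B(X)$ iff it lies in $\A(X')$. Every
automorphism of $\B(X)$ is unitarily implemented, because the commutant is properly
infinite and $\Hh$ is separable.

(ii) For $a\in\A(X)$ we have $\beta(w)a\beta(w)^*=\beta(waw^*)=waw^*$. So
$w^*\beta(w)$ is a scalar by Lemma~\ref{rel}(i).

(iii) This follows from the two equations in Lemma~\ref{rel}(ii).
\end{beweis}

We shall use the following known results. Part (i) is due to Landstad~\cite{La},
and part (ii) to Takesaki~\cite[Section~7]{Ta}. Unitary representations are
always strongly continuous.

\begin{teo}\label{cross}
Let $Z$ be a second countable locally compact abelian group. Let $\theta$ be a
continuous action of $\widehat Z$ on a von Neumann algebra $M$, with fixed point
algebra $N$. Let $W\colon Z\to M$ be a unitary representation with
$\theta_\beta(W_g)=\beta(g)W_g$ for all $\beta\in\widehat Z$, $g\in Z$.
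\begin{itemize}
\item[{\rm(i)}] $M$ is the crossed product $N\rtimes Z$ for the action $\Ad W$, with
canonical unitaries $W_g$ and dual action $\theta$.
\item[{\rm(ii)}] If $N$ is a factor, then $L\mapsto N\vee W_L$ is a bijection from the
closed subgroups of $Z$ onto the $\theta$--invariant von Neumann algebras between
$N$ and $M$. The algebra $N\vee W_L$ is the fixed point algebra of the annihilator of $L$.
\end{itemize}
\end{teo}

\section{Nets with Loop Charges}

We now introduce the nets which we want to classify.

\begin{defi}\label{loopnet}
A {\bf net with loop charges} is a spatial net which satisfies:
\begin{itemize}
\item[{\rm(4)}] (Topological duality) If $X_1\Subset X$ are regions, with $X_1$
possibly empty, and $H_1(X_1)\to H_1(X)$ is onto, then $\B(X)=\B(X_1)\vee\A(X)$.
\item[{\rm(5)}] (Regularity) For each ring $R$ there is a normal unital
*--homomorphism $\gamma\colon\B(R)\to\A(R)$ with the following property. For each
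subring $R_0$ there is a $u\in\A(R)_u$ such that $\Ad u\circ\gamma$ is
{\bf localized in} $R_0$, i.e.\ is the identity on $\A(R\setminus\ol{R_0})$.
\end{itemize}
\end{defi}

\begin{rem}
\begin{itemize}
\item[(i)] Condition (4) says that duality can fail only along closed curves, and
that the position of the curves does not matter. It expresses the assumptions
of~\cite{CHMP} for a theory without pointlike charges. We use it only for unions of
balls, for rings and for unknotted handlebodies.
\item[(ii)] For a union of two balls, (4) is the usual criterion for the absence of DHR
sectors, cf.~\cite{Mu,KLM}. So we study the structure which is left when there is no
gauge group of the first kind.
\item[(iii)] Condition (5) is the analogue for loops of the DHR selection criterion. It
follows from (1)--(4) if the inclusions $\A(R)\subset\B(R)$ have finite index, or just
normal conditional expectations (Theorem~\ref{finite}). It also follows from the
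conclusion of our main theorem (Proposition~\ref{conv}), so it cannot be weakened.
\end{itemize}
\end{rem}

Call regions $X_1,\dots,X_n$ {\bf separated} if $X_i\Subset D_i$ for balls $D_i$ with
mutually disjoint closures.

\begin{lem}\label{sep}
In a spatial net satisfying {\rm(4)} we have:
\begin{itemize}
\item[{\rm(i)}] $\B(D)=\A(D)$ for each ball $D$. For separated regions the algebras $\B(X_i)$
commute, and $\B(\bigcup_iX_i)=\bigvee_i\B(X_i)\cong\B(X_1)\bt\cdots\bt\B(X_n)$.
\item[{\rm(ii)}] If $R_0$ is a subring of $R$, then $\B(R)=\B(R_0)\vee\A(R)$ and
$\A(R)\cap\B(R_0)=\A(R_0)$.
\end{itemize}
\end{lem}
\begin{beweis}
(i) Condition (4) with $X_1=\emptyset$ gives $\B(\bigcup_iD_i)=\bigvee_i\A(D_i)$, and by (3)
this is the tensor product of the $\A(D_i)$. By Lemma~\ref{rel}(ii), $\B(\bigcup_iX_i)$ is
the relative commutant in it of the algebras $\A(D_i\setminus\ol{X_i})$. By the commutation
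theorem for tensor products, this is the tensor product of the relative commutants $\B(X_i)$.

(ii) The first equation is (4). The second is the commutant of
$\B(R_0')=\B(R')\vee\A(R_0')$.
\end{beweis}

Our task in this section is the following.
\begin{itemize}
\item[]{\bf Problem:} For a net with loop charges, determine the inclusions
$\A(R)\subset\B(R)$, and the commutation relations between the algebras $\B(R)$ of
linked rings.
\end{itemize}
For the rest of the section, $\A$ is a net with loop charges.

\subsection{A coaction from two parallel rings.}

Fix a ring $R$ and a subring $R_0$. We first choose two more rings $Q$ and $T$ such that
\[
 R\hbox{ and }Q\hbox{ are separated subrings of }T.
\]
To do so, take a core $c$ of $R'$ and a small round ball $D\Subset R'$ centred on $c$. Let
$Q\Subset D$ be a thin tube around a small meridian of $c$, and let $T$ be the complement of a
much thinner closed tube around $c$. Then $R$ lies in the ball $D'$, and $Q$ lies in a smaller
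ball concentric with $D$.

By (5) there are normal unital homomorphisms $\gamma_0,\gamma_Q\colon\B(T)\to\A(T)$, localized
in $R_0$ and in $Q$ respectively, with $\gamma_Q=\Ad u\circ\gamma_0$ for some $u\in\A(T)_u$.

\begin{lem}\label{iso}
There is a countable family of isometries $s_i\in\B(R_0)$ such that
\[
 s_i^*s_j=\delta_{ij}1,\qquad\sum_is_is_i^*=1,\qquad
 \gamma_0(a)s_i=s_ia\quad\forall\,a\in\A(T).
\]
Moreover $us_i\in\B(Q)$.
\end{lem}
\begin{beweis}
Let $\mathcal S:=\{s\in\B(T)\mid\gamma_0(a)s=sa\ \ \forall\,a\in\A(T)\}$. For
$s,t\in\mathcal S$ the operator $s^*t$ is a scalar by Lemma~\ref{rel}(i), so $\mathcal S$ is a
Hilbert space. Its elements commute with $\A(T\setminus\ol{R_0})$, hence lie in $\B(R_0)$. Let
$(s_i)$ be an orthonormal basis of $\mathcal S$ and $p:=\sum_is_is_i^*$. We must show that $p=1$.

Both $\gamma_0$ and $\gamma_Q$ are the identity on $\A(T\setminus(\ol{R_0}\cup\ol Q))$, so $u$
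commutes with this algebra. By Lemmas~\ref{rel}(ii) and~\ref{sep}(i),
\[
 u\in\B(R_0\cup Q)\cong\B(R_0)\bt\B(Q).
\]
Consider a slice $s:=(\id\otimes\omega)(u^*)\in\B(R_0)$, where $\omega$ is a normal
functional on $\B(Q)$. For $a\in\A(R_0)$ we have $\gamma_Q(a)=a$, i.e.\ $\gamma_0(a)u^*=u^*a$.
Also $\gamma_0(a)$ commutes with $\A(T\setminus\ol{R_0})$, so it lies in $\B(R_0)$. Slicing gives
$\gamma_0(a)s=sa$. The same equation holds for $a\in\A(T\setminus\ol{R_0})$, since then
$\gamma_0(a)=a$ commutes with $s$. These two algebras generate $\A(T)$ and $\gamma_0$ is normal,
so $s\in\mathcal S$. Thus all slices of $(1-p)u^*$ vanish, and $p=1$.

Finally $\gamma_Q(a)us_i=us_ia$ for $a\in\A(T)$. So $us_i$ commutes with
$\A(T\setminus\ol Q)$, and hence lies in $\B(Q)$.
\end{beweis}

Let $\K$ be a Hilbert space with orthonormal basis $(e_i)$, and let
$V\colon\Hh\otimes\K\to\Hh$ be the unitary $V(\psi\otimes e_i):=s_i\psi$. Define
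\begin{equation}\label{delta}
 \delta\colon\B(T)\to\B(T)\bt B(\K),\qquad
 \delta(x):=V^*\gamma_0(x)V=\big(s_i^*\gamma_0(x)s_j\big)_{ij}.
\end{equation}
This is a normal unital homomorphism, and $\delta(a)=a\otimes1$ for $a\in\A(T)$. Let
$\Zz\subset B(\K)$ be the von Neumann algebra generated by the slices
$(\omega\otimes\id)\delta(x)$, with $x\in\B(T)$ and $\omega$ normal.

\begin{lem}\label{abel}
The algebra $\Zz$ is abelian. For each subring $P$ of $T$ we have
$\delta(\B(P))\subset\B(P)\bt\Zz$, and the slices of $\delta(\B(P))$ generate $\Zz$.
\end{lem}
\begin{beweis}
The algebra $\delta(\B(P))$ commutes with $\A(T\setminus\ol P)\otimes1$, so its matrix entries lie
in $\B(P)$. The algebra $\Zz_P$ generated by its slices is the smallest one for which
$\delta(\B(P))\subset B(\Hh)\bt\Zz_P$. Since $\B(T)=\B(P)\vee\A(T)$ and
$\delta(\A(T))=\A(T)\otimes1$, we get $\Zz_P=\Zz$.

Let $x\in\B(R)$ and $y\in\B(Q)$. Then $\delta(x)$ and $\delta(y)$ are commuting elements of
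\[
 (\B(R)\vee\B(Q))\bt B(\K)\cong\B(R)\bt\B(Q)\bt B(\K).
\]
The first is trivial on the second tensor factor, and the second is trivial on the first.
Apply $\omega_1\otimes\omega_2\otimes\id$ to their commutator. We find that
$(\omega_1\otimes\id)\delta(x)$ commutes with $(\omega_2\otimes\id)\delta(y)$. Hence
$\Zz=\Zz_R$ commutes with $\Zz_Q=\Zz$.
\end{beweis}

\subsection{The gauge group of a ring.}

We keep this notation, and abbreviate $N:=\A(R)$, $M:=\B(R)$ and $G:=G(R)$.

\begin{teo}\label{group}
With the preceding notation:
\begin{itemize}
\item[{\rm(i)}] $G$ is locally compact.
\item[{\rm(ii)}] The fixed point algebra of $G$ in $M$ is $N$.
\item[{\rm(iii)}] Let $\widehat G$ be the group of continuous characters of $G$, with the
compact--open topology. There is a unitary representation $W\colon\widehat G\to\B(R_0)$ with
$\beta(W_\xi)=\xi(\beta)W_\xi$ for all $\beta\in G$, $\xi\in\widehat G$.
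\end{itemize}
\end{teo}
\begin{beweis}
Let $\mathcal E$ be the set of normal unital endomorphisms of $M$ which fix $N$ pointwise.
They are injective because $M$ is a factor.

{\it Step 1: $\delta$ is a direct integral of elements of $\mathcal E$.}
Write $\Zz\cong L^\infty(\Omega,\nu)$ for a standard probability space, so that $\delta(x)$ is a
measurable field of operators on $\Hh$. By (3), applied to $R$ and $T'$, there is a type I
factor $F$ with $M\subset F\subset\B(T)$. Let $(f_{kl})$ be matrix units for $F$. For almost every
$t\in\Omega$ the operators $\delta(f_{kl})(t)$ are matrix units whose diagonal sums to $1$. They
define a normal unital homomorphism $\alpha_t\colon F\to B(\Hh)$. For each $x\in F$ we have
\begin{equation}\label{field}
 \delta(x)(t)=\alpha_t(x)\qquad\hbox{for almost every }t.
\end{equation}
Indeed this holds for finite matrices, and every $x$ is the strong limit of a bounded sequence of
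these. Apply (\ref{field}) to countable $\sigma$--weakly dense subsets of $M$ and $N$. By
Lemma~\ref{abel} and normality, $\alpha_t$ restricts to an element of $\mathcal E$ for almost
every $t$. From now on $\alpha_t$ denotes this restriction.

{\it Step 2: covariance.} The algebra $\gamma_0(M)$ commutes with $\A(T\setminus\ol R)$, so
$\gamma_0(M)\subset\A(T)\cap M=N$ by Lemma~\ref{sep}(ii). Let $\beta\in\mathcal E$. Since
$s_j\in M$, we may apply $\beta$ to $\gamma_0(a)s_j=s_ja$ for $a\in N$, and obtain
$\gamma_0(a)\beta(s_j)=\beta(s_j)a$. Therefore
\[
 (U_\beta)_{ij}:=s_i^*\beta(s_j)\in N'\cap M=\C1,\qquad
 \beta(s_j)=\sum_is_i\,(U_\beta)_{ij}.
\]
Both $(s_i)$ and $(\beta(s_j))$ are isometries with orthogonal ranges summing to $1$, so
$U_\beta$ is a unitary on $\K$. As $\beta$ fixes $\gamma_0(x)$, Eqn.~(\ref{delta}) gives
\begin{equation}\label{cov}
 (\beta\otimes\id)\delta(x)=(1\otimes U_\beta^*)\,\delta(x)\,(1\otimes U_\beta)
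 \qquad\forall\,x\in M.
\end{equation}

{\it Step 3: $\mathcal E=G$.} Let $M_0\subset M$ be the von Neumann algebra generated by the matrix
entries of $\delta(M)$. Conjugation by a scalar unitary matrix does not change this algebra, so
$\beta(M_0)=M_0$ for all $\beta\in\mathcal E$ by (\ref{cov}). Since
$\delta(M)\subset M_0\bt\Zz$, there is a $t$ with $\alpha_t\in\mathcal E$ and
$\alpha_t(M)\subset M_0=\alpha_t(M_0)$. By injectivity $M_0=M$. So every $\beta\in\mathcal E$ is onto.

{\it Step 4: proof of} (i). The functions $f_{\omega,x}(\alpha):=\omega(\alpha(x))$, with $x\in M$ and
$\omega$ normal, are continuous on $G$. Countably many of them separate points, so they generate the
Borel structure of $G$. Hence $t\mapsto\alpha_t$ is measurable, and we transfer $\nu$ to $G$. By
(\ref{field}), $f_{\omega,x}=(\omega\otimes\id)\delta(x)$. These slices generate $\Zz$ by
Lemma~\ref{abel}, so we can identify $\Zz$ with $L^\infty(G,\nu)$. Slicing (\ref{cov}) gives
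\begin{equation}\label{transl}
 (U_\beta^*fU_\beta)(\alpha)=f(\beta\alpha)
\end{equation}
for $f=f_{\omega,x}$, and then for $f$ in the unital *--algebra generated by these functions. In
particular $\Ad U_\beta^*$ is an automorphism of $\Zz$. The faithful normal state
$\nu\circ\Ad U_\beta^*$ is a probability measure equivalent to $\nu$. By (\ref{transl}) and the
monotone class theorem it equals the left translate of $\nu$ by $\beta$. Thus $\nu$ is
quasi--invariant, and (\ref{transl}) holds for all $f\in\Zz$.

We conclude by the classical argument of Mackey and Weil. Since $G$ is Polish, $\nu$ is carried by a
$\sigma$--compact subgroup $G_0$. Each coset $\beta G_0$ then has measure one, so $G_0=G$. By Baire's
theorem a $\sigma$--compact Polish group is locally compact.

{\it Step 5: proof of} (ii). Let $x\in M$ be fixed by $G$. Then $\delta(x)=x\otimes1$ by (\ref{field}),
i.e.\ $\gamma_0(x)=\sum_is_ixs_i^*$. Since $us_i\in\B(Q)$ commutes with $M$, we get
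\[
 \gamma_Q(x)=\sum_i(us_i)\,x\,(us_i)^*=x.
\]
Hence $x\in\A(T)\cap M=N$.

{\it Step 6: proof of} (iii). A character $\xi\in\widehat G$ is a unitary element of $\Zz$. Put
\[
 W_\xi:=V(1\otimes\bar\xi)V^*=\sum_{i,j}s_i\,\langle e_i,\bar\xi e_j\rangle\,s_j^*\in\B(R_0).
\]
This is a representation of $\widehat G$. It is strongly continuous, because uniform convergence on
compact sets implies convergence in measure. By (\ref{transl}) we have
$U_\beta\bar\xi U_\beta^*=\xi(\beta)\bar\xi$, so
$\beta(W_\xi)=V(1\otimes U_\beta\bar\xi U_\beta^*)V^*=\xi(\beta)W_\xi$.
\end{beweis}

\subsection{Duality.}

Nothing so far forces $G$ to be abelian. This comes from the fact that $R'$ is also a ring.

\begin{teo}\label{dual}
Let $R$ be a ring.
\begin{itemize}
\item[{\rm(i)}] $G(R)$ is abelian. Assigning to $w\in\W(R)$ its eigencharacter identifies $Z(R)$ with
the locally compact group $\widehat{G(R)}$, and $\B(R)=\A(R)\rtimes Z(R)$.
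\item[{\rm(ii)}] The commutator $wvw^*v^*\in\C1$, for $w\in\W(R)$ and $v\in\W(R')$, puts
$Z(R)$ and $Z(R')$ in Pontryagin duality.
\item[{\rm(iii)}] For a subring $R_0$, the map $Z(R_0)\to Z(R)$ is an isomorphism of topological groups.
\end{itemize}
\end{teo}
\begin{beweis}
(i) Apply Theorem~\ref{group}(ii) to $R'$. By Lemma~\ref{norm}(i) it says that
$\B(R')\cap\W(R)'=\A(R')$. Taking commutants, we see that $\W(R)$ generates $\B(R)$. By
Lemma~\ref{norm}(ii), $G(R)$ acts on these generators by continuous characters, so it is abelian. The
homomorphism $Z(R)\to\widehat{G(R)}$ is injective by Theorem~\ref{group}(ii). It is onto by
Theorem~\ref{group}(iii), because a unitary eigenoperator normalizes the fixed point algebra. Now use
Theorem~\ref{cross}(i).

(ii) By (i), $Z(R')$ lifts to a unitary representation in $\W(R')$. So the bijective homomorphism
$Z(R')\to G(R)$ of Lemma~\ref{norm}(i) is continuous. By the open mapping theorem it is a homeomorphism.

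(iii) The map is injective since $\A(R)\cap\B(R_0)=\A(R_0)$. By the same equation the unitaries
$W_\xi\in\B(R_0)$ lie in $\W(R_0)$, so the map is onto. It is dual to the restriction
$G(R)\to G(R_0)$, hence continuous, hence a homeomorphism.
\end{beweis}

\subsection{Linking.}

Next we compare the groups of different rings. Given an oriented ring $R$, we orient $R'$ so that
$\lk(R,R')=1$.

\begin{lem}\label{label}
There is a locally compact abelian group $Z$, and for each oriented ring $R$ an isomorphism
$Z(R)\cong Z$, such that these are compatible with passing to subrings. Call the image in $Z$ of
$w\in\W(R)$ its {\bf charge}. There is a bicharacter $\chi$ of $Z$, independent of $R$, such that
\[
 wv=\chi(g,h)\,vw
\]
whenever $w\in\W(R)$ and $v\in\W(R')$ have charges $g$ and $h$. It satisfies $\chi(g,h)\chi(h,g)=1$.
\end{lem}
\begin{beweis}
Let $\mathcal U$ be the space of smooth oriented unknotted circles in $\R^3$. For $c\in\mathcal U$,
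Theorem~\ref{dual}(iii) identifies the groups $Z(R)$ of all rings with core $c$, via a common thin
subring. Call the resulting group $Z(c)$. A thin tube around $c$ also has all circles near $c$ as
cores, so the groups $Z(c)$ form a local system on $\mathcal U$. By Hatcher's
theorem~\cite[Appendix]{Ha}, the space of unknotted circles in $\R^3$ deformation retracts onto the
space of round circles. So $\mathcal U$ has the homotopy type of $S^2$, and the local system is
constant. The equally oriented cores of a ring form a connected set, so the resulting isomorphism
$Z(R)\cong Z$ does not depend on the core.

The commutator defines a bicharacter $\chi_R$ of $Z$ for each oriented $R$. If $R_0$ is a subring, both
$\chi_R$ and $\chi_{R_0}$ can be computed with $w\in\W(R_0)$ and $v\in\W(R')$, so they coincide. Hence
$\chi_R$ is a locally constant function of the core, and so it is constant. The linking number is
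symmetric, so we may exchange $R$ and $R'$, which gives the last equation.
\end{beweis}

For general links we need to reconnect loops. Consider two disjoint, non--nested round circles in a plane,
joined by a segment, and let $H$ be a regular neighbourhood of this graph. Let $R_1,R_2\Subset H$ be
oriented tubes around the circles. Let $R_3\Subset H$ be a tube around their oriented band sum along the
segment. We call $(H,R_1,R_2,R_3)$, and any image of it under an orientation preserving diffeomorphism of
$\Sigma$, a {\bf band configuration}.

\begin{lem}\label{band}
In a band configuration, let $w_i\in\W(R_i)$, $i=1,2,3$, have the same charge. Then $w_3^*w_1w_2\in\A(H)$.
\end{lem}
\begin{beweis}
There are separated rings $S_1,S_2\Subset H'$, one around each handle, which generate $H_1(H')$. Suitably
oriented, $S_i$ is an oriented subring both of $R_i'$ and of $R_3'$. Also $S_1$ is separated from $R_2$,
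and $S_2$ from $R_1$. By Lemmas~\ref{label} and~\ref{sep}(i), $w_3^*w_1w_2$ commutes with $\W(S_1)$ and
$\W(S_2)$. It also commutes with $\A(H')$. By (4), Lemma~\ref{sep}(i) and Theorem~\ref{dual}(i), these
operators generate $\B(H')=\A(H)'$.
\end{beweis}

We can now state and prove our main result.

\begin{teo}\label{main}
Let $\A$ be a net with loop charges. Then there is a second countable locally compact abelian group $Z$,
and a continuous bicharacter $\chi$ with $\chi(g,h)\chi(h,g)=1$ which identifies $Z$ with $\widehat Z$,
such that the following holds.
\begin{itemize}
\item[{\rm(i)}] For each oriented ring $R$ there is a unitary representation $W^R\colon Z\to\W(R)$ for which
\[
 \B(R)=\A(R)\rtimes Z.
\]
Every unitary of $\B(R)$ which normalizes $\A(R)$ is of the form $aW^R_g$, for unique $a\in\A(R)_u$ and $g\in Z$.
\item[{\rm(ii)}] If $R_0$ is an oriented subring of $R$, then $W^{R_0}_g\in\A(R)\,W^R_g$.
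\item[{\rm(iii)}] For oriented rings $R,S$ with disjoint closures,
\[
 W^R_g\,W^S_h=\chi(g,h)^{\lk(R,S)}\;W^S_h\,W^R_g.
\]
\item[{\rm(iv)}] The automorphisms of $\B(R)$ which fix $\A(R)$ pointwise are the $\Ad W^{R'}_h$, $h\in Z$,
and their fixed point algebra is $\A(R)$.
\end{itemize}
The pair $(Z,\chi)$ is determined by the net up to isomorphism.
\end{teo}
\begin{beweis}
Take $Z$ and $\chi$ from Lemma~\ref{label}, and take for $W^R$ the representation of
Theorem~\ref{group}(iii), so that $W^R_g$ has charge $g$. Everything except (iii) follows from
Lemma~\ref{norm}(i) and Theorems~\ref{group} and~\ref{dual}.

For (iii), fix $g$, $h$, $S$ and a $v\in\W(S)$ of charge $h$. For an oriented ring $R\Subset S'$ and
$w\in\W(R)\subset\W(S')$ of charge $g$, we have $wv=c(R)\,vw$ with a scalar $c(R)$. It does not depend on
the choice of $w$ and $v$, and it does not change if $R$ or $S$ is replaced by a subring. So we may take both
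rings thin, and $c(R)$ is invariant under isotopies of $R$ in $S'$. Furthermore:
\begin{itemize}
\item $c(R)=1$ if $R$ and $S$ are separated, by Lemma~\ref{sep}(i);
\item $c(R_3)=c(R_1)c(R_2)$ for a band configuration with $H\Subset S'$, by Lemma~\ref{band};
\item $c(R)=\chi(g,h)$ for a meridian $R$ of $S$ with linking number $1$, by Lemma~\ref{label}.
\end{itemize}
Two adjacent meridians of opposite orientation have a band sum which is separated from $S$. Hence
$c=\chi(g,h)^{-1}$ for a meridian with linking number $-1$.

Now take a diagram of the link formed by $R$ and $S$. Change the crossings between the two components until
$R$ lies above $S$, so that they are separated. Each change replaces $R$ by its band sum with a small meridian
of $S$, along a short band. The ring $R$ stays unknotted, so these are band configurations. The linking number is
additive under band sums, and therefore $c(R)=\chi(g,h)^{\lk(R,S)}$.
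\end{beweis}

\begin{rem}
By (iii) and the nondegeneracy of $\chi$, reversing the orientation of a ring changes the sign of the charge.
In the interpretation of~\cite{GKSW,CHMP}, $Z$ is the group of electric and magnetic test charges which the
theory cannot screen. For pure $SU(N)$ Yang--Mills theory one expects $Z=\mathbb Z_N\times\mathbb Z_N$, and then
(iii) is 't~Hooft's relation.
\end{rem}

\section{Preliminaries for the Example.}

\subsection{A criterion for regularity.}

The next result will give condition (5) in the example. It also shows that (5) is necessary for the conclusion of
Theorem~\ref{main}.

\begin{pro}\label{conv}
Let $R$ be a ring in a spatial net, and $Z$ a second countable locally compact abelian group. Let $\theta$ be a
continuous action of $\widehat Z$ on $\B(R)$ with fixed point algebra $\A(R)$. Assume that for each subring $R_0$
there is a unitary representation $W^0\colon Z\to\B(R_0)$ with $\theta_\beta(W^0_g)=\beta(g)W^0_g$. Then
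{\rm(5)} holds for $R$.
\end{pro}
\begin{beweis}
By Theorem~\ref{cross}(i) there is a normal unital homomorphism $j_0\colon\B(R)\to\A(R)\bt B(L^2(Z))$. It sends
$a\in\A(R)$ to multiplication by the function $g\mapsto W^{0*}_gaW^0_g$, and it sends $W^0_h$ to translation by $h$.
Fix an orthonormal basis of $L^2(Z)$. Choose isometries $t^0_i\in\A(R_0)$, indexed by this basis, with orthogonal
ranges summing to $1$. Put
\[
 \gamma_0(x):=\sum_{i,k}t^0_i\,j_0(x)_{ik}\,t^{0*}_k\in\A(R).
\]
The algebra $\A(R\setminus\ol{R_0})$ commutes with $W^0$ and with the $t^0_i$, so $\gamma_0$ is localized in $R_0$.

For a second subring $R_1$, the function $c(g):=W^{1*}_gW^0_g$ is a unitary of $\A(R)\bt L^\infty(Z)$. One checks on
the generators $a$ and $W^0_h$ that $j_1=\Ad c\circ j_0$. Hence $\gamma_1=\Ad u\circ\gamma_0$ with
$u=\sum_{i,k}t^1_ic_{ik}t^{0*}_k\in\A(R)_u$.
\end{beweis}

\subsection{Free bosons.}

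Let $\mathfrak h$ be a complex Hilbert space and $\sigma:={\rm Im}\langle\cdot,\cdot\rangle$. Denote by $w(k)$,
$k\in\mathfrak h$, the Weyl operators on Fock space, with $w(k)w(k')=e^{i\sigma(k,k')/2}w(k+k')$. For a closed real
subspace $K$ let $\mathcal R(K):=w(K)''$. We recall two facts.
\begin{itemize}
\item[(a)] (Araki~\cite{Ar}) The map $\mathcal R$ takes closed sums to joins, and symplectic complements to commutants.
\item[(b)] (Araki and Yamagami~\cite{AY}, together with the Powers--St{\o}rmer inequality) Two centred quasifree
states are quasi--equivalent if their covariances define equivalent norms and differ by a trace class form.
\end{itemize}

\section{Example: free electromagnetism}

We consider the physical field which results from the Gupta--Bleuler reduction of~\cite{GL}, in its Fock
representation. Let $\mathcal J$ be the real Hilbert space of divergence free vector fields on $\R^3$ with norm
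$\|j\|^2=\int|\widehat j(p)|^2|p|^{-1}d^3p$. On it we have the bounded symmetric form
\[
 \lambda(j,j'):=\int j\cdot{\rm curl}^{-1}j'=\langle j,\varepsilon j'\rangle,
 \qquad\varepsilon:={\rm curl}/|{\rm curl}|.
\]
The one--particle space is $\mathfrak h=\mathcal J\oplus\mathcal J$, with complex structure
$i(j_1,j_2):=(-\varepsilon j_2,\varepsilon j_1)$. Thus
$\sigma=\lambda(j_1,j_2')-\lambda(j_2,j_1')$. Up to sign conventions, $w(\curl f_1,\curl f_2)$ is the exponential of
the time--zero field $E(f_1)+B(f_2)$. Define
\[
 L(O):=\ol{\curl C_c^\infty(O\cap\R^3,\R^3)},\qquad\A(O):=\mathcal R\big(L(O)\oplus L(O)\big).
\]
Since $\lambda(j,\curl f)=\int j\cdot f$, fact (a) gives
\[
 \B(X)=\mathcal R\big(\widehat L(X)\oplus\widehat L(X)\big),\qquad
 \widehat L(X):=\{j\in\mathcal J\mid{\rm supp}\,j\subset\ol X\}.
\]

\begin{teo}
The free electromagnetic field is a net with loop charges. It has $Z=\R^2$ and
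$\chi(g,h)=e^{i(g_1h_2-g_2h_1)}$.
\end{teo}
\begin{beweis}
(1) Causality and $L(\Sigma)=\mathcal J$ follow from $\lambda(j,\curl f)=\int j\cdot f$. For $O\neq\emptyset$ the algebra
$\A(O)$ contains the Weyl operators of a canonical pair, hence a unital type ${\rm I}_\infty$ factor.

(2) Additivity follows from partitions of unity. Surfaces can be removed because $\|\curl f\|\leq\|f\|_{H^{1/2}}$, and
the smooth functions vanishing near a smooth surface are dense in $H^{1/2}$, cf.~\cite[Chapter~1, Section~11]{LM}.

(3) One of $X$ and $Y$ is bounded. Let $\vartheta\in C_c^\infty$ equal $1$ near the closure of this region, and vanish near
the closure of the other. For $j$ supported in the first closure and $j'$ in the second, we have
$\langle j,j'\rangle=\int j\cdot\vartheta|\nabla|^{-1}j'$. The kernel of $|\nabla|^{-1}$ is a multiple of $|x-y|^{-2}$.
Away from the diagonal it is smooth, and square integrable in $y$ together with all derivatives. So
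$j'\mapsto\vartheta|\nabla|^{-1}j'$ is bounded into every Sobolev space of a fixed ball, and the form
$\langle j,j'\rangle$ is trace class on $\widehat L(X)\times L(Y)$.

These two subspaces have zero intersection and a compact overlap, so the angle between them is positive. By (b), the vacuum
and the product of its restrictions are quasi--equivalent on the Weyl algebra of the two regions. Hence
$\B(X)\vee\A(Y)\cong\B(X)\bt\A(Y)$. Both sides have properly infinite commutants, so the isomorphism is implemented by a
unitary $U\colon\Hh\to\Hh\otimes\Hh$. Take $F:=U^*(B(\Hh)\otimes1)U$.

(4) We claim that the smooth divergence free fields with compact support in $X\cap\R^3$ are dense in $\widehat L(X)$. Let
$j\in\widehat L(X)$. If $\infty\in X$, write $j=\curl f$ with $f\in\dot H^{1/2}$, and approximate $j$ by
$\curl(\vartheta_0(\cdot/n)f)$, where $\vartheta_0\in C_c^\infty$ equals $1$ near $0$. For large $n$ these fields lie in
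$\widehat L(X)$. So we may assume that $j$ has compact support. Regard $j$ as a closed 2--form, move it a little along a flow
which points into $X$ on $\partial X$, and mollify. Both operations are strongly continuous in $H^{-1/2}$, and this proves the claim.

A smooth field of this kind has a class in $H^2_c(X\cap\R^3)\cong H_1(X;\R)$. The class vanishes iff the field is the curl of
a field with compact support in $X\cap\R^3$. So if $H_1(X_1)\to H_1(X)$ is onto, then $\widehat L(X_1)+L(X)$ is dense in
$\widehat L(X)$. Now use (a).

(5) Let $R$ be an oriented ring and $R_0$ a subring. Choose smooth divergence free fields $j$ and $j'$ of unit flux, with compact
supports in $R_0$ and $R'$ respectively. Then $\lambda(j,j')=\lk(R,R')=1$. We can arrange that
$\lambda(j,j)=\lambda(j',j')=0$. Indeed, the curls supported in a small ball away from ${\rm supp}\,j$ are $\lambda$--orthogonal to
$j$, and the quadratic form $\lambda$ takes all real values on them, since a reflection changes its sign. So we can add such a curl
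to $j$, and likewise to $j'$. Then
\[
 W^0_g:=w(g_1j,g_2j),\qquad W'_h:=w(h_1j',h_2j')
\]
are unitary representations of $\R^2$, and $W^0_gW'_h=e^{i(g_1h_2-g_2h_1)}W'_hW^0_g$. By the proof of (4), $W'$ and $\A(R')$
generate $\B(R')$. So the fixed point algebra of $\Ad W'$ in $\B(R)$ is $\B(R')'=\A(R)$. Proposition~\ref{conv} now gives (5).

Finally, $W^0$ defines a continuous homomorphism $\R^2\to Z$. By the commutation relation and Theorem~\ref{cross}(i), $\Ad W'$ is
the dual action of $\B(R)=\A(R)\rtimes\R^2$. An element of $\W(R)$ is an eigenoperator for it, hence lies in $\A(R)W^0_g$ for a
unique $g$. So $Z=\R^2$, and $\chi$ is as stated.
\end{beweis}

\section{Further topics}

\subsection{Finite index}

For finite index no regularity assumption is needed, and the index is quantized.

\begin{teo}\label{finite}
Let $\A$ be a spatial net satisfying {\rm(4)}. Assume that for each ring $R$ there is a normal conditional expectation from $\B(R)$
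onto $\A(R)$, as is the case if the Jones index is finite. Then $\A$ is a net with loop charges, the group $Z$ is finite, and
\[
 [\B(R):\A(R)]=|Z|\in\{n^2,\,2n^2\mid n\in\mathbb N\}.
\]
\end{teo}
\begin{beweis}
Condition (5) is proven in the Appendix, so Theorem~\ref{main} applies. Let $E$ be the expectation for $R$, and $W:=W^R$. The operator
$W_g^*E(W_g)$ commutes with $\A(R)$, so it is a scalar. It is zero for $g\neq0$, because then $W_g\notin\A(R)$. By continuity $Z$ is
discrete. Then $Z\cong\widehat Z$ is also compact, hence finite, and the crossed product has index $|Z|$.

Since $\chi$ is skew, $g\mapsto\chi(g,g)$ is a homomorphism $Z\to\{\pm1\}$. On its kernel $Z_0$ the form $\chi$ is alternating. Recall that
a finite abelian group with a nondegenerate alternating bicharacter has square order. This settles the case $Z_0=Z$. Otherwise the annihilator
of $Z_0$ is a group $\{0,z\}$ of order two. If $z\notin Z_0$, then $\chi$ is nondegenerate on $Z_0$ and $|Z|=2n^2$. If $z\in Z_0$, then $\chi$
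is nondegenerate on $Z_0/\{0,z\}$ and $|Z|=(2n)^2$.
\end{beweis}

\subsection{Enlargements and Dirac quantization}

One can try to restore duality by adding loop operators to the net. Call an assignment $R\mapsto\Cc(R)$ of von Neumann algebras to rings a
{\bf transportable enlargement} if $\A(R)\subset\Cc(R)\subset\B(R)$, and $\Cc(R)=\Cc(R_0)\vee\A(R)$ for each subring $R_0$. For a closed
subgroup $L\subset Z$ put
\[
 \A_L(R):=\A(R)\vee W^R_L,\qquad L^\perp:=\{g\in Z\mid\chi(g,h)=1\quad\forall\,h\in L\}.
\]

\begin{teo}
In a net with loop charges, $L\mapsto\A_L$ is a bijection from the closed subgroups of $Z$ onto the transportable enlargements. Moreover
$\A_L(R')'=\A_{L^\perp}(R)$. Thus $\A_L$ is causal iff $L\subset L^\perp$, and it satisfies Haag duality for rings iff $L=L^\perp$.
\end{teo}
\begin{beweis}
Each $\A_L$ is a transportable enlargement by Theorem~\ref{main}(ii). Conversely let $\Cc$ be one. We show that $\Cc(R)$ is invariant under $G(R)$.
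Take a thin subring $R_0$, and a small ring $S$ around a meridian of $R_0$, so that $S$ lies in a ball $D\Subset R$. Then $S$ is a subring of $R_0'$.
By Lemma~\ref{norm} and Theorem~\ref{dual}(iii), each $\beta\in G(R)$ acts on $\B(R_0)$ as $\Ad v$ for some
\[
 v\in\W(S)\subset\B(D)=\A(D)\subset\A(R).
\]
Hence $\beta(\Cc(R_0))\subset\Cc(R)$, and so $\beta(\Cc(R))\subset\Cc(R)$. By Theorem~\ref{cross}(ii), $\Cc(R)=\A_{L_R}(R)$ for a unique closed
subgroup $L_R$. Transportability and uniqueness give $L_R=L_{R_0}$ for all subrings. As the space of cores is connected, $L_R$ does not depend on $R$.

Finally, $\A_L(R')'$ is the fixed point algebra of $\Ad W^{R'}_L$ in $\B(R)$. By Theorem~\ref{cross}(ii) this is $\A_{L^\perp}(R)$.
\end{beweis}

The condition $L\subset L^\perp$ is the abstract form of Dirac's quantization condition for electric and magnetic charges. Duality holds when the
set of admitted charges is maximal with this property.

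\subsection{Handlebodies}

\begin{pro}
In a net with loop charges, let $H$ be a standardly embedded handlebody of genus $n$. Then $\B(H)=\A(H)\rtimes Z^n$.
\end{pro}
\begin{beweis}
Choose separated oriented rings $R_1,\dots,R_n\Subset H$, and separated oriented rings $S_1,\dots,S_n\Subset H'$ which generate $H_1(H')$, such that
$\lk(R_i,S_k)=\delta_{ik}$. By Lemma~\ref{sep}(i), $\prod_iW^{R_i}_{g_i}$ and $\prod_iW^{S_i}_{h_i}$ are representations of $Z^n$. By (4), the second
generates $\B(H')$ together with $\A(H')$. So its fixed point algebra in $\B(H)$ is $\A(H)$. Now use Theorems~\ref{main}(iii) and~\ref{cross}(i).
\end{beweis}

\section{Conclusions.}

For nets without pointlike charges we have shown that a topological, regular failure of Haag duality determines a self--dual locally compact abelian
group, together with loop operators which obey 't~Hooft's relations. In particular, such nets have no nonabelian and no noninvertible loop charges on
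rings. This is a counterpart, for loops, of the reconstruction of the compact gauge group from pointlike charges.

The result is a structure theorem. It does not construct an interacting gauge theory, and conditions (4) and (5) are assumptions which we have
verified only for the free field. The following problems remain.
\begin{itemize}
\item Extend Theorem~\ref{main} to knotted regions $X$, where one expects the group $H_1(X;Z)$.
\item Treat graded nets, and nets with DHR sectors, where the Doplicher--Roberts group should act on $Z$.
\item Decide whether (5) follows from (1)--(4) when the index is infinite.
\item Relate $Z$ to the energy--momentum spectrum. A factor $\R$ in $Z$ should force massless particles.
\end{itemize}

\section*{Appendix}

We prove the claim used in Theorem~\ref{finite}: {\it in a spatial net satisfying {\rm(4)}, condition {\rm(5)} holds for each ring $R$ which has a normal
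conditional expectation $E\colon\B(R)\to\A(R)$.} The argument adapts that of~\cite{LR}.

\medskip
\begin{beweis}
Let $E(x)=J^*\pi(x)J$ be the minimal Stinespring dilation, on a separable space $\mathcal L$. Then $\pi$ is normal, and $\pi(a)J=Ja$ for $a\in\A(R)$. By
commutant lifting~\cite[Theorem~1.3.1]{Av}, the formula
\[
 \rho(b)\,\pi(x)J\psi:=\pi(x)Jb\psi,\qquad x\in\B(R),
\]
defines a normal representation $\rho$ of $\A(R)'$ which commutes with $\pi(\B(R))$.

Let $R_0$ be a subring and $Y:=R\setminus\ol{R_0}$. The closed span of $\pi(\B(R_0))J\Hh$ is invariant under $\pi(\B(R_0))$ and $\pi(\A(Y))$. These generate
$\pi(\B(R))$ by Lemmas~\ref{rel}(ii) and~\ref{sep}(ii), so the span is $\mathcal L$. By the same lemmas,
$E(\B(R_0))\subset\A(R)\cap\A(Y)'=\A(R_0)$. So the formula above, with $x\in\B(R_0)$, defines a normal representation $\rho_0$ of the factor $\A(R_0)'$ on
$\mathcal L$. It extends $\rho$, it agrees with $\pi$ on $\A(Y)$, and it commutes with $\pi(\A(R_0))$.

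Both $\rho_0$ and the identity representation of $\A(R_0)'$ have properly infinite commutants. Hence there is a unitary $U_0\colon\mathcal L\to\Hh$ with
$U_0\rho_0(b)U_0^*=b$. Put $\gamma_0:=\Ad U_0\circ\pi$. Its range commutes with $\A(R)'$, so it lies in $\A(R)$, and $\gamma_0$ is the identity on $\A(Y)$. For
another subring $R_1$, the unitary $u:=U_1U_0^*$ commutes with $\A(R)'$. So $u\in\A(R)_u$, and $\gamma_1=\Ad u\circ\gamma_0$.
\end{beweis}

\begin{thebibliography}{99}

\bibitem{Ar} H.~Araki, {\em A lattice of von Neumann algebras associated with the quantum theory of a free Bose field}, J. Math. Phys. {\bf 4} (1963), 1343--1362.

\bibitem{AY} H.~Araki and S.~Yamagami, {\em On quasi-equivalence of quasifree states of the canonical commutation relations}, Publ. Res. Inst. Math. Sci. {\bf 18} (1982).

\bibitem{Av} W.~Arveson, {\em Subalgebras of C*-algebras}, Acta Math. {\bf 123} (1969), 141--224.

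\bibitem{BCRV} D.~Buchholz, F.~Ciolli, G.~Ruzzi and E.~Vasselli, {\em Linking numbers in local quantum physics}, Lett. Math. Phys. {\bf 109} (2019), 829--842.

\bibitem{CHMP} H.~Casini, M.~Huerta, J.M.~Mag\'an and D.~Pontello, {\em Entropic order parameters for the phases of QFT}, JHEP {\bf 04} (2021), 277.

\bibitem{DHR} S.~Doplicher, R.~Haag and J.E.~Roberts, {\em Fields, observables and gauge transformations I}, Commun. Math. Phys. {\bf 13} (1969), 1--23.

\bibitem{DR} S.~Doplicher and J.E.~Roberts, {\em Why there is a field algebra with a compact gauge group describing the superselection structure in particle physics}, Commun. Math. Phys. {\bf 131} (1990), 51--107.

\bibitem{GKSW} D.~Gaiotto, A.~Kapustin, N.~Seiberg and B.~Willett, {\em Generalized global symmetries}, JHEP {\bf 02} (2015), 172.

\bibitem{GL} H.~Grundling and F.~Lled\'o, {\em Local quantum constraints}, Rev. Math. Phys. {\bf 12} (2000), 1159--1218.

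\bibitem{Ha} A.~Hatcher, {\em A proof of the Smale conjecture, ${\rm Diff}(S^3)\simeq O(4)$}, Ann. of Math. {\bf 117} (1983), 553--607.

\bibitem{HS} N.~Holfester and J.~Sorce, {\em Algebraic locality and non-invertible Gauss laws}, arXiv:2605.21591.

\bibitem{tH} G.~'t~Hooft, {\em On the phase transition towards permanent quark confinement}, Nucl. Phys. B {\bf 138} (1978), 1--25.

\bibitem{JY} T.~Johnson-Freyd and M.~Yu, {\em Topological orders in (4+1)-dimensions}, SciPost Phys. {\bf 13} (2022), 068.

\bibitem{KLM} Y.~Kawahigashi, R.~Longo and M.~M\"uger, {\em Multi-interval subfactors and modularity of representations in conformal field theory}, Commun. Math. Phys. {\bf 219} (2001), 631--669.

\bibitem{La} M.B.~Landstad, {\em Duality theory for covariant systems}, Trans. Amer. Math. Soc. {\bf 248} (1979), 223--267.

\bibitem{LRT} P.~Leyland, J.E.~Roberts and D.~Testard, {\em Duality for quantum free fields}, CNRS Marseille preprint, 1978.

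\bibitem{LM} J.-L.~Lions and E.~Magenes, {\em Non-Homogeneous Boundary Value Problems and Applications I}, Springer, 1972.

\bibitem{LR} R.~Longo and K.-H.~Rehren, {\em Nets of subfactors}, Rev. Math. Phys. {\bf 7} (1995), 567--597.

\bibitem{Mu} M.~M\"uger, {\em Superselection structure of massive quantum field theories in 1+1 dimensions}, Rev. Math. Phys. {\bf 10} (1998), 1147--1170.

\bibitem{Ro} J.E.~Roberts, {\em A survey of local cohomology}, in Mathematical Problems in Theoretical Physics, Lecture Notes in Physics {\bf 80}, Springer, 1978.

\bibitem{SSS} S.-H.~Shao, J.~Sorce and M.~Srivastava, {\em Additivity, Haag duality, and non-invertible symmetries}, arXiv:2503.20863.

\bibitem{Ta} M.~Takesaki, {\em Duality for crossed products and the structure of von Neumann algebras of type III}, Acta Math. {\bf 131} (1973), 249--310.

\end{thebibliography}

\end{document}
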